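\documentclass[aip,amsmath,amssymb,reprint]{revtex4-2}
\usepackage{hyperref}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ksc}{k_{\rm sc}}
\newcommand{\kbd}{k_{\rm bd}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Sharp bounds on self-consistent boundary conditions in
reaction--diffusion problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Boundary conditions derived from a surface reaction scheme describe
ligand intake by saturable receptors through mean concentrations alone, and so
neglect the correlations between ligands and receptors. Here we bound the intake
rate of the full many-particle problem. The self-consistent Berg--Purcell formula
turns out to be an upper bound for cells of any shape and any arrangement of
receptors. For a uniformly covered sphere we also prove an explicit lower bound,
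and show that both bounds are reached in physical limits. The worst relative error
of the formula, over all rate constants and concentrations, is exactly Erlang's
loss probability: one half for a single receptor, and less than
$\sqrt{2/(\pi\N)}$ for $\N$ receptors.
\end{abstract}

\maketitle

\noindent More than a century ago, Smoluchowski turned the computation of a
reaction rate into a boundary value problem~\cite{Smol}. A sphere of radius $a$
that removes every particle touching it collects $k_S\rho_0$ particles per unit
time, where $\rho_0$ is the bulk concentration, $k_S=4\pi Da$ and $D$ is the
diffusion coefficient. Collins and Kimball allowed for unsuccessful encounters by
means of a Robin boundary condition (BC)~\cite{CK}. Shoup and Szabo~\cite{SS} then
showed that such a BC reproduces the rate found by Berg and Purcell~\cite{BP} for
a cell that carries many small receptors. In all these theories the particles are
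independent, so that the mean concentration obeys a closed equation.\\
\indent Real receptors, however, stay busy for a while after each catch.
Piazza~\cite{Piazza} proposed to obtain the BC from the chemistry itself, by
writing the reactions as surface sources and integrating across the surface.
Consider $\N$ receptors that bind, release and internalize a ligand according to
\begin{equation}
\label{e:scheme}
L+R\underset{k_{-1}}{\overset{k_1}{\rightleftharpoons}}C,
\qquad C\xrightarrow{k_d}R .
\end{equation}
With $\K=(k_{-1}+k_d)/k_1$, his method gives the stationary BC
\begin{equation}
\label{e:BC}
4\pi Da^2\left.\frac{d\rho}{dr}\right|_a=k_d\,\frac{\N\rho(a)}{\K+\rho(a)}
\end{equation}
and the self-consistent intake rate
\begin{equation}
\label{e:ksc}
\ksc=\frac{k_d}{2}\,(z+\N+\kappa-\Delta),
\end{equation}
where $z=k_S\rho_0/k_d$, $\kappa=k_S\K/k_d$ and
$\Delta^2=(z+\N+\kappa)^2-4z\N$. Handy and Lawley had reached the same formula by
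boundary homogenization~\cite{HL}, and it has since been extended to inhibition
and substrate competition~\cite{CL}.\\
\indent These derivations share one uncontrolled step. The binding rate is the
product of the contact concentration and the number of free receptors, and its
mean is replaced by the product of the means. No such step is needed for
first-order schemes, like the quenching reaction also treated in
Ref.~\onlinecite{Piazza}. In the scheme~\eqref{e:scheme}, by contrast, one ligand
can shut another out, and we face a many-body problem.\\
\indent This problem has been approached from several sides. The mean-field
equations agree well with simulations of 500 receptors~\cite{HL}. For a single
enzyme there are approximate many-particle theories, which have also been tested
numerically~\cite{Zhou,Kim,PA,SZ}. Multisite binding has been described by Markov
chains with diffusion-modified rates, which treat rebinding as
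instantaneous~\cite{BS,GS}. Mean-field equations have been justified for particle
models in the limit of large populations~\cite{IMS}, and exact recursions are
known for particles coupled through the total exposure of a
surface~\cite{Greb}. To our knowledge, neither the sign of the error in
eq.~\eqref{e:ksc} nor its largest size at given $\N$ has been established.\\
\indent In this paper we determine both. Let $k$ be the exact stationary intake
rate of the particle system. For the sphere of Ref.~\onlinecite{Piazza} we prove
that, for all values of the parameters,
\begin{equation}
\label{e:main}
(1-B_\N)\,\ksc\;\le\;\kbd\;\le\;k\;\le\;\ksc .
\end{equation}
Here $\kbd=k_d\sum_{n=0}^{\N}nP_n$, with the normalized weights
\begin{equation}
\label{e:Pn}
P_n\propto\binom{\N}{n}z^n\,\Gamma(\kappa+\N-n+1),
\end{equation}
and
\begin{equation}
\label{e:B}
B_\N=\frac{\N^\N/\N!}{\sum_{j=0}^{\N}\N^j/j!}
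\end{equation}
is Erlang's loss probability for $\N$ servers at load $\N$~\cite{Kelly}. None of
the three inequalities can be improved. The last one holds for any number of cells
of any shape, with any arrangement of receptors, once $k_S$ is read as a capacity.
We treat this general case first and then turn to the sphere.\\
%
\indent It is convenient to lay out the particle model on a mesh. Space is cut
into finitely many compartments $x$ of volume $v_x$, holding $\xi_x$ ligands at
concentration $c_x=\xi_x/v_x$. Each ligand hops to a compartment $y$ at rate
$g_{xy}/v_x$, with $g_{xy}=g_{yx}$, and to a reservoir at rate $g_x/v_x$. The
reservoir injects ligands into $x$ at rate $g_x\rho_0$. The mesh is connected and
some $g_x$ is positive. Diffusion thus changes $\xi$ at the mean rate
$A(\rho_0-c)$, where the symmetric matrix $A$ is given by
\begin{equation}
(Af)_x=g_xf_x+\sum_y g_{xy}(f_x-f_y).
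\end{equation}
Receptor $i$ has occupancy $\eta_i\in\{0,1\}$ and is spread over the compartments
with weights $\nu_i(x)\ge0$ that sum to one. When free, it binds a ligand from $x$
at rate $k_1\nu_i(x)c_x$, so that it senses the concentration
$u_i=\sum_x\nu_i(x)c_x$. When occupied, it releases its ligand into $x$ at rate
$k_{-1}\nu_i(x)$, or internalizes it at rate $k_d$. We take $k_1,k_d,\rho_0>0$ and
$k_{-1}\ge0$.\\
\indent These rules define an irreducible Markov process on the states
$s=(\xi,\eta)$, with generator $\LL$ and master operator $\LL^\dagger$. Ligands
enter the bulk at a bounded rate and then move independently, so the process
relaxes to a unique stationary law $\mu$ with finite moments. Writing
$n=\sum_i\eta_i$ and $m=\N-n$, we have $k=k_d\av{n}_\mu$. The sphere of
Ref.~\onlinecite{Piazza} corresponds to concentric shells $x=1,\dots,M$, with all
receptors attached to the innermost one. By the continuum we mean the limit of a
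fine mesh and a distant reservoir. Our bounds hold on every mesh, and hence for
the upper and lower limits of $k$ alike.\\
\indent Let $\mathcal S$ be any set of compartments that contains all the
receptors, and let $h_x$ be the probability of reaching $\mathcal S$ from $x$
before the reservoir. Then $h=1$ on $\mathcal S$, $Ah=0$ elsewhere, and
\begin{equation}
\label{e:cap}
Ah=k_S\,\omega ,
\end{equation}
where $\omega$ is a probability distribution on $\mathcal S$, the harmonic
measure. Equation~\eqref{e:cap} defines $k_S$ in general. It is the rate constant
that $\mathcal S$ would have as a perfect sink, i.e. $4\pi D$ times its capacity.
We set $u=\sum_x\omega_xc_x$. Since $n$ and $n+\sum_xh_x\xi_x$ have stationary
means, and the latter is unchanged by binding and release, we obtain two exact
relations,
\begin{equation}
\label{e:exact}
\sum_i\av{u_i(1-\eta_i)}_\mu=\frac{\K k}{k_d},\qquad
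\av{u}_\mu=\rho_0-\frac{k}{k_S}.
\end{equation}
On the sphere $u_i=u$ and $\rho(a)=\av{u}_\mu$, so the exact BC reads
\begin{equation}
\label{e:exactBC}
4\pi Da^2\left.\frac{d\rho}{dr}\right|_a
=k_d\,\frac{\N\rho(a)-{\rm Cov}(u,n)}{\K+\rho(a)} .
\end{equation}
The equation for the covariance involves third moments, and the hierarchy does not
close.\\
%
\indent Rather than truncating the hierarchy, we test the exact dynamics on
uncorrelated states. For $w>0$, let $\pi_w$ be the law in which the $\xi_x$ are
independent Poisson variables, with mean concentrations
$\rho^w_x=\rho_0(1-h_x)+wh_x$, and each receptor is independently occupied with
probability $w/(\K+w)$. Diffusion keeps a Poisson field Poissonian, and so it
contributes
\[
\sum_x\Big(\frac{c_x}{\rho^w_x}-1\Big)[A(\rho_0-\rho^w)]_x
=k_S(\rho_0-w)\Big(\frac uw-1\Big)
\]
to $\LL^\dagger\pi_w/\pi_w$. An occupied receptor contributes a gain $k_1\K$ from
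binding and a loss $k_{-1}+k_d$, which cancel. A free receptor contributes the
gains $k_{-1}u_i/\K$ from release and $k_dw/\K$ from internalization, and the loss
$k_1u_i$. Altogether,
\begin{equation}
\label{e:key}
\frac{\LL^\dagger\pi_w}{\pi_w}=k_S(\rho_0-w)\Big(\frac uw-1\Big)
-\frac{k_d}{\K}\sum_i(u_i-w)(1-\eta_i).
\end{equation}
The useful feature of this expression is that its average in the unknown state
$\mu$ involves only the quantities fixed by eqs.~\eqref{e:exact}.\\
\indent That average also has a definite sign. Let $W_{ss'}$ be the transition
rates, $f=\mu/\pi_w$ and $\zeta=f(s')/f(s)$. Stationarity of $\mu$ gives the
inequality of Donsker and Varadhan~\cite{DV} (see supplemental information),
\begin{equation}
\label{e:DV}
\Big\langle\frac{\LL^\dagger\pi_w}{\pi_w}\Big\rangle_\mu
\ge\sum_{s\ne s'}\mu(s)W_{ss'}(\zeta-1-\ln\zeta)>0 .
\end{equation}
The sum could vanish only if $\mu=\pi_w$, which is impossible because the right
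side of eq.~\eqref{e:key} depends on $n$ when $\xi=0$. We now choose for $w$ the
self-consistent contact concentration $w_*$, defined by
\[
k_S(\rho_0-w_*)=\frac{\N k_dw_*}{\K+w_*}=\ksc .
\]
By eqs.~\eqref{e:exact}, the first term in eq.~\eqref{e:key} averages to
$(\ksc-k)(\rho_0-w_*)/w_*$ and the second to $(\ksc-k)(1+w_*/\K)$. Therefore
\begin{equation}
\label{e:ceiling}
(\ksc-k)\Big(\frac{\rho_0}{w_*}+\frac{w_*}{\K}\Big)>0 ,
\end{equation}
which proves the upper bound, with strict inequality on every mesh.\\
\indent On the sphere, this says that the covariance in eq.~\eqref{e:exactBC} is
positive: ligands are most abundant at contact when receptors are least available.
No symmetry was used, however. One may take for $\mathcal S$ the membranes of a
whole colony, or just the receptor patches, whose capacity is the subject of
Berg--Purcell theory~\cite{Lindsay}. The bound also survives if internalization
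and recycling take any number of first-order steps, provided that only free
receptors bind and that a released ligand leaves its receptor free. If a receptor
stays busy for a mean time $\tau$ after binding, and keeps the ligand with
probability $\phi$, it suffices to replace $k_d$ by $\phi/\tau$ and $\K$ by
$1/(k_1\tau)$ (see supplemental information).\\
%
\indent To bound $k$ from below we return to the scheme~\eqref{e:scheme} and use
the generator comparison of Stein's method~\cite{Barbour,Ying}. Let $F_T(s)$ be
the mean number of internalizations up to time $T$ when the process starts from
$s$. The backward equation states that $k_dn+\LL F_T$ is the mean intake rate at
time $T$, which tends to $k$. For any trial law $\pi$ with finite mean ligand
numbers, it follows that
\begin{equation}
\label{e:stein}
k=k_d\av{n}_\pi+\lim_{T\to\infty}\av{\LL F_T}_\pi .
\end{equation}
Suppose that $\nu_i=\omega$ for all $i$, as is the case on the sphere. Then
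$u_i=u$ and eq.~\eqref{e:key} factorizes. For a Poisson field, multiplying by
$u/w-1$ under the average amounts to taking the increment caused by one extra
ligand placed according to $\omega$. Hence
\begin{equation}
\label{e:alpha}
\av{\LL F_T}_{\pi_w}=
\Big\langle\Big[k_S(\rho_0-w)-\frac{k_dw\,m}{\K}\Big]\alpha_n(w)
\Big\rangle_{\pi_w},
\end{equation}
where $\alpha_n(w)$ is the mean increment of $F_T$ at given $n$.\\
\indent We need two properties of $\alpha_n$, both proved in the supplemental
information by following the extra ligand as a second-class
particle~\cite{Liggett}. First, $0\le\alpha_n\le1$ in any geometry. Second, on the
sphere $\alpha_n(w)$ is a nonincreasing function of $w$. In words, one more ligand
is worth less when it has more competitors.\\
\indent The first property already shows that the upper bound is asymptotically
optimal for every shape. Choose $w<w_*$ so that
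$p\equiv w/(\K+w)=(1-\theta)\ksc/(\N k_d)$, with $0<\theta<1$. The bracket in
eq.~\eqref{e:alpha} then exceeds $-k_dw(m-\av m)/\K$. The positive part of
$m-\av m$ has mean at most $\frac12\sqrt{\N p(1-p)}$, and $1-p\ge\theta$. Thus
eq.~\eqref{e:stein} gives $k\ge\N k_dp\,[1-1/(2\sqrt{\N\theta})]$. Taking
$\theta=(16\N)^{-1/3}$, we find
\begin{equation}
\label{e:harm}
k\ge\big[1-3(16\N)^{-1/3}\big]\,\ksc\qquad(\nu_i=\omega).
\end{equation}
For large $\N$, the best intake that a cell can achieve therefore depends on its
shape only through its capacity.\\
\indent The second property yields the sharp lower bound for the sphere. In the
spirit of the Poisson representation~\cite{GC}, we let the contact concentration
of the trial state fluctuate. We set $w=\kappa\rho_0/t$ and mix the laws $\pi_w$
over $t>0$ with a density proportional to $t^\kappa(t+z)^\N e^{-t}$. Since
$w/\K=z/t$, the joint weight of $n$ and $t$ is proportional to
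\begin{equation}
\label{e:joint}
\binom{\N}{n}z^n\,t^{\kappa+m}e^{-t}.
\end{equation}
Integrating over $t$ gives the weights~\eqref{e:Pn}, so that
$k_d\av n_\pi=\kbd$. At given $n$ the variable $t$ has a Gamma distribution with
$\av{1/t}=1/(\kappa+m)$. In particular, $\av w\le\rho_0$ is finite.\\
\indent The mixture is chosen so that the bracket in eq.~\eqref{e:alpha}, which
now equals $k_S\rho_0[1-(\kappa+m)/t]$, has zero mean for each $n$. We may thus
subtract from $\alpha_n(w)$ its value at $w_n=\kappa\rho_0/(\kappa+m)$, and obtain
\begin{equation}
\label{e:floor}
\frac{\av{\LL F_T}_\pi}{k_S\rho_0}=
\Big\langle\Big(1-\frac{\kappa+m}{t}\Big)
\big[\alpha_n(w)-\alpha_n(w_n)\big]\Big\rangle .
\end{equation}
Both factors are nonnegative when $t>\kappa+m$, i.e. $w<w_n$, and both are
nonpositive otherwise. The average is nonnegative, and eq.~\eqref{e:stein} gives
$k\ge\kbd$.\\
\indent The weights~\eqref{e:Pn} have a simple meaning. They are stationary for
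the birth--death chain in which $n\to n+1$ at rate $\rho_0k_1m\,\epsilon_m$ and
$n+1\to n$ at rate $(n+1)(k_d+k_{-1}\epsilon_m)$, where
$\epsilon_m=k_S/(k_S+k_1m)$ is the probability of escaping from $m$ free
receptors. This is the chain of Berezhkovskii and Szabo~\cite{BS} with
internalization added. We have thus shown that this approximation always errs on
the low side. For a single site the bound is the Michaelis--Menten hyperbola with
a diffusion-modified constant,
\begin{equation}
k\ge\frac{k_d\,\rho_0}{\rho_0+\K+k_d/k_S}\qquad(\N=1).
\end{equation}
%
\indent It remains to measure the distance between the two bounds. Let $\beta$ be
the larger root of $\beta^2-(z+\N+\kappa)\beta+z\N=0$, so that
$\ksc=k_dz\N/\beta$. At given $t$ the mean of $n$ is $z\N/(t+z)$, whence
$\kbd/\ksc=\av{1/y}$ with $y=(t+z)/\beta$. In terms of $y_0=z/\beta<1$ the
quadratic reads $\beta=\N+\kappa/(1-y_0)$. The density of $y$ on $y>y_0$ is
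therefore proportional to
\[
y^\N e^{-\N y}\times(y-y_0)^\kappa e^{-\kappa y/(1-y_0)} .
\]
The second factor decreases for $y\ge1$. Discarding the region $y<1$, and then
dropping that factor, can only lower the mean of $1/y$. Hence
\begin{equation}
\label{e:gap}
\frac{\kbd}{\ksc}\ge
\frac{\int_1^\infty y^{\N-1}e^{-\N y}\,dy}{\int_1^\infty y^{\N}e^{-\N y}\,dy}
=1-B_\N ,
\end{equation}
which completes the proof of eq.~\eqref{e:main}. Equality is approached for $z=\N$
and $\kappa\to0$, where $P_n\propto\N^n/n!$ and $\ksc=\N k_d$. The worst case is
thus that of fast binding, with a diffusive supply $k_S\rho_0$ that just matches
the maximal turnover $\N k_d$.\\
\indent We have $B_1=1/2$, $B_2=2/5$ and $B_{10}\approx0.21$. Moreover, from
$\ln(1+x)\ge x-x^2/2$,
\[
\frac1{B_\N}=\int_0^\infty e^{-t}\Big(1+\frac t\N\Big)^{\N}dt>\sqrt{\pi\N/2}.
\]
Equation~\eqref{e:ksc} can thus be too large by a factor of two for one site,
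while for $10^4$ receptors its error never exceeds $0.8\%$. Away from the worst
case the error is smaller still. Summing the relation
$(n+1)(\kappa+m)P_{n+1}=zmP_n$ over $n$ gives
\[
(\ksc/k_d-\bar n)(\beta-\bar n)=\bar n-{\rm Var}(n),\qquad\bar n=\kbd/k_d .
\]
As $\bar n\le\ksc/k_d=\beta-\Delta$, we conclude that
\begin{equation}
0\le1-k/\ksc\le\min(B_\N,1/\Delta).
\end{equation}
Since $\Delta^2=(z-\N)^2+2\kappa(z+\N)+\kappa^2$, this is of order $1/\N$ unless
$|z-\N|$ and $\kappa$ are both small compared with $\N$.\\
%
\indent Finally, specific limits show where the exact rate lies between its
bounds. The particle problem contains a parameter that is absent from both of
them, the Damk\"ohler number ${\rm Da}=\gamma a^2/D$, with $\gamma=k_{-1}+k_d$. It
compares the time a ligand lingers near the cell with the lifetime of a complex,
and it can be tuned by changing $a$ at fixed $k_S$. In the supplemental
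information we prove that, in the continuum,
\begin{equation}
\label{e:limits}
\lim_{{\rm Da}\to0}k=\kbd,\qquad\lim_{{\rm Da}\to\infty}k=\ksc .
\end{equation}
These limits are analogous to those of fast and slow retrials in a telephone
exchange~\cite{Cohen}. They show that $\kbd$ and $\ksc$ are the infimum and the
supremum of $k$ at given $\N$, $k_S$, $\rho_0$ and rate constants, and that
$B_\N$ is exactly the worst relative error of eq.~\eqref{e:ksc}.\\
\indent The second limit follows from an estimate valid in any geometry. Let each
receptor sit in a single compartment $x_i$, and let
$G_\gamma=(A+\gamma V)^{-1}$ with $V={\rm diag}(v_x)$. The self-consistent BC for
this arrangement determines a positive profile $\rho^*$ through
\begin{equation}
\label{e:resolved}
A(\rho_0-\rho^*)=k_d\sum_ip_i\,\delta_{x_i},\qquad
p_i=\frac{\rho^*_{x_i}}{\K+\rho^*_{x_i}},
\end{equation}
and predicts the rate $k^*=k_d\sum_ip_i$. With
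$\Lambda=k_1\max_x\sum_iG_0(x,x_i)$, we find
\begin{equation}
\label{e:error}
\frac{|k-k^*|}{k^*}\le(1+2\Lambda)\,k_1\max_iG_\gamma(x_i,x_i).
\end{equation}
At bounded total reactivity $\Lambda$, the BC is therefore accurate whenever a
ligand is unlikely to try one given receptor within the lifetime of a complex. On
the sphere $k^*=\ksc$, and the right side becomes
$(1+2\N k_1/k_S)(k_1/k_S)/(1+\sqrt{\rm Da})$.\\
%
\indent In summary, the self-consistent BC for saturable receptors is not exact,
but its error has a definite sign and a known worst size. The rate~\eqref{e:ksc}
bounds the many-particle intake from above in every geometry. On a uniformly
covered sphere, a birth--death chain bounds it from below, and the two
descriptions are the opposite limits of one problem. This justifies the BC for
cells with many receptors, whatever the rate constants. It also shows that the BC
can be seriously wrong for single enzymes and small clusters, where $\kbd$ is the
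appropriate formula at small ${\rm Da}$.\\
\indent Some questions remain open. We have not obtained $k$ in closed form at
intermediate ${\rm Da}$, nor shown that it varies monotonically between its
limits. Our proof of the sharp lower bound relies on the radial ordering of the
ligands, so it does not cover fixed patches or non-spherical cells, for which we
have only eqs.~\eqref{e:ceiling}, \eqref{e:harm} and~\eqref{e:error} under their
respective hypotheses. It would also be interesting to treat cooperative
receptors, for which the average of eq.~\eqref{e:key} would no longer be fixed by
the intake rate alone.

\section*{Supplemental information}

\noindent\emph{The inequality~\eqref{e:DV}.}
Rearranging the definition of $\LL^\dagger$ gives
\[
\av{\LL^\dagger\pi_w/\pi_w}_\mu=\sum_{s\ne s'}\mu(s)W_{ss'}(\zeta-1).
\]
The sums converge absolutely, because both the total jump rate and
$\sum_s\pi_w(s)W_{ss'}/\pi_w(s')$ grow at most linearly with the ligand numbers.
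Clip $f$ to the interval $[1/Q,Q]$ and call $\zeta_Q$ the resulting ratio. The
logarithm of the clipped function is bounded, so stationarity gives
$\sum\mu W\ln\zeta_Q=0$, that is,
\[
\sum\mu W(\zeta_Q-1)=\sum\mu W(\zeta_Q-1-\ln\zeta_Q).
\]
Let $Q\to\infty$. Dominated convergence applies on the left, as
$\zeta_Q\le\max(1,\zeta)$, and Fatou's lemma applies on the right. This gives
eq.~\eqref{e:DV}.

\medskip
\noindent\emph{General receptor cycles.}
Let binding take a receptor to one of finitely many busy states $\sigma$ with
probability $\chi_\sigma$. Let $b_{\sigma'\sigma}$ be the rates between busy
states, $b_\sigma$ the total rate of leaving $\sigma$, and $\tau_\sigma>0$ the mean
time spent in $\sigma$ per cycle. Then $\tau=\sum_\sigma\tau_\sigma$ and
\[
\chi_\sigma+\sum_{\sigma'}\tau_{\sigma'}b_{\sigma'\sigma}=\tau_\sigma b_\sigma .
\]
In $\pi_w$, give $\sigma$ the weight $k_1w\tau_\sigma$ relative to the free state.
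By the last equation, a busy receptor contributes nothing to
$\LL^\dagger\pi_w/\pi_w$. A free one contributes $(1-\phi)k_1u_i$ from returns with
release, $\phi k_1w$ from returns without release, and $-k_1u_i$ from binding. The
total is $-\phi k_1(u_i-w)$.

Let $\eta_i$ indicate a busy receptor. Flux balance gives
$k=\phi k_1\sum_i\av{u_i(1-\eta_i)}_\mu$, $\av n_\mu=k\tau/\phi$ and
$\av u_\mu=\rho_0-k/k_S$. Hence eqs.~\eqref{e:exact} and~\eqref{e:key} hold with
$k_d=\phi/\tau$ and $\K=1/(k_1\tau)$, and eq.~\eqref{e:ceiling} follows as before.

\medskip
\noindent\emph{The extra ligand.}
Take a realization $s(t)$ of the process and add a ligand $X$ that does not affect
it. This ligand hops and tries to bind like any other, and succeeds if the chosen
receptor is free in $s(t)$. Once bound, it is released or internalized at the
usual rates. If an ordinary ligand binds the receptor held by $X$, then $X$ is
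expelled and takes the place that this ligand had in the bulk.

An expulsion leaves the combined state $s+X$ unchanged, just as a failed attempt
on an occupied receptor would. All other transitions of $s+X$ occur at the correct
rates, so $s+X$ is itself a realization of the process. Consequently,
\begin{equation}
\label{e:extra}
F_T(s+X)-F_T(s)={\rm Prob}(X\text{ internalized by }T).
\end{equation}
In particular, $0\le\alpha_n\le1$.

\medskip
\noindent\emph{Monotonicity on the sphere.}
Here the receptors are equivalent, and we may write $s=(\xi,n)$. Take two states
with $\xi\le\xi'$ in every shell and $n\le n'$, and run them together as follows.
Injections are shared. The first $\xi_x$ ligands of shell $x$, and the first $n$
complexes, hop, leave, dissociate and are internalized simultaneously in both
systems. The surplus in $s'$ does so alone. For binding, attach a Poisson clock of
rate $k_1/v_1$ to each pair $(\ell,j)$ of positive integers. It produces a binding
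in $s$ if $\ell\le\xi_1$ and $j\le\N-n$, and in $s'$ if $\ell\le\xi_1'$ and
$j\le\N-n'$. A binding in $s$ alone requires $n<n'$, and a binding in $s'$ alone
requires $\xi_1<\xi_1'$. The order $s\le s'$ is therefore preserved.

Now add extra ligands $X$ to $s$ and $X'$ to $s'$, both starting in shell 1.
Record their positions by the shell index, using $0$ for bound, $-1$ for
internalized and $M+1$ for lost to the reservoir. A bound extra ligand is expelled
by the bindings with $j=1$ in its own system, which occur at the required rate.
While $X\ne X'$, let them use independent clocks for their own moves. While
$X=X'$, let them share these clocks. In shell 1 this means that a clock $j$, of
rate $k_1/v_1$, binds $X$ if $j\le\N-n$ and binds $X'$ if $j\le\N-n'$.

All jumps have unit length, and they are simultaneous only when $X=X'$. The order
$X\le X'$ could thus be lost in only two ways. One is that $X'$ binds from shell 1
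while $X$ does not, which is excluded by $n\le n'$. The other is that both are
bound and only $X$ is expelled. But then $n'<\N$ and $\xi_1\le\xi_1'$, so the clock
that expels $X$ also expels $X'$. Hence $X\le X'$ at all times, and $X$ is
internalized no later than $X'$.

By eq.~\eqref{e:extra}, the increment of $F_T$ is nonincreasing in $\xi$. Raising
$w$ adds an independent Poisson field to $\xi$, so $\alpha_n(w)$ is nonincreasing
in $w$.

\medskip
\noindent\emph{The estimate~\eqref{e:error} and the limit ${\rm Da}\to\infty$.}
Let $\pi^*$ be the product of a Poisson field with profile $\rho^*$ and of
independent receptors occupied with probabilities $p_i$. The calculation that led
to eq.~\eqref{e:key} now gives
\[
\frac{\LL^\dagger\pi^*}{\pi^*}=k_d\sum_ip_i
\Big(\frac{u_i}{\rho^*_{x_i}}-1\Big)\frac{\eta_i-p_i}{1-p_i}.
\]
Therefore $\av{\LL F_T}_{\pi^*}=k_d\sum_ip_i^2\av{d_i}$, where
\[
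d_i=F_T(s+X+Y)-F_T(s+X)-F_T(s+Y)+F_T(s).
\]
Here $s$ is drawn from $\pi^*$ with $\eta_i=0$, the ligand $X$ is free in $x_i$,
and $Y$ is bound to receptor $i$.

Follow $X$ and $Y$ as extra ligands in the same realization $s(t)$, with
independent clocks. Say that they collide when one tries to bind the receptor held
by the other. Until then $s+X+Y$ is a realization of the process, and the four
internalization counts cancel. From a collision onwards, the remaining
contribution to $d_i$ is a difference of two probabilities of the
form~\eqref{e:extra}. Hence $|d_i|$ is at most the probability of a collision.

Each receptor lies in a single compartment, so binding merely pauses the random
walk of an extra ligand. Each of the two therefore makes at most $\Lambda$
attempts on average, and together they have at most $1+2\Lambda$ bound periods on
average. A period on receptor $j$ lasts no longer than an exponential time of rate
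$\gamma$, independent of the walk of the other ligand. During this time the other
ligand makes on average at most
$k_1\max_xG_\gamma(x,x_j)=k_1G_\gamma(x_j,x_j)$ attempts on $j$. Multiplying the
two bounds, and using eq.~\eqref{e:stein} with $p_i^2\le p_i$, we obtain
eq.~\eqref{e:error}.

On the sphere $\Lambda=\N k_1/k_S$. In the continuum, $G_\gamma(1,1)$ tends to the
contact value of the solution of $D\nabla^2\rho=\gamma\rho$ fed by a unit flux at
$r=a$, which is $1/[k_S(1+\sqrt{\rm Da})]$. This proves the second limit in
eq.~\eqref{e:limits}.

\medskip
\noindent\emph{The limit ${\rm Da}\to0$.}
Fix a shell $J>1$. In the trial profile, replace $h$ by
$h'=\max(h-h_J,0)/(1-h_J)$. Then $Ah'=k_S'(\delta_1-\delta_J)$ with
$k_S'=k_S/(1-h_J)$. Equation~\eqref{e:key} holds with $k_S'$ in place of $k_S$ and
with the additional term $-k_S'(\rho_0-w)(c_J/\rho_0-1)$. Form the
mixture~\eqref{e:joint} with the constants $z'$ and $\kappa'$ built from $k_S'$.

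An extra ligand in shell $J$ reaches the cell with probability $h_J$, and
$\av{|\rho_0-w|}\le2\rho_0$. The additional term thus contributes at most
$2k_S'\rho_0h_J$ to $\av{\LL F_T}_\pi$. Next, the Poisson fields with parameters
$w$ and $w_n$ can be coupled so that they differ with probability at most
$\Omega|w-w_n|$, where $\Omega=\sum_{x<J}v_x$. This bounds the difference of the
$\alpha_n$ in eq.~\eqref{e:floor}. Altogether,
\begin{multline*}
\frac{k-\kbd(k_S')}{k_S'\rho_0}\le2h_J\\
+\Big\langle\Big|1-\frac{\kappa'+m}{t}\Big|
\min\big(1,\Omega|w-w_n|\big)\Big\rangle .
\end{multline*}
Pass to the continuum with shell $J$ at radius $\lambda a$, so that
$h_J=1/\lambda$ and $\Omega<4\pi(\lambda a)^3/3$. At fixed $k_S$ and $\lambda$, the
law of $(n,t)$ does not depend on $a$. As $a\to0$ the average vanishes by dominated
convergence. Letting then $\lambda\to\infty$ gives $\limsup k\le\kbd$. Together
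with $k\ge\kbd$, this proves the first limit in eq.~\eqref{e:limits}.

\begin{thebibliography}{99}
\bibitem{Smol} M. von Smoluchowski, Z. Phys. Chem. \textbf{92}, 129 (1917).
\bibitem{CK} F. C. Collins and G. E. Kimball, J. Colloid Sci. \textbf{4}, 425
(1949).
\bibitem{SS} D. Shoup and A. Szabo, Biophys. J. \textbf{40}, 33 (1982).
\bibitem{BP} H. C. Berg and E. M. Purcell, Biophys. J. \textbf{20}, 193 (1977).
\bibitem{Piazza} F. Piazza, ``The physics of boundary conditions in
reaction--diffusion problems,'' arXiv:2204.10410 (2022).
\bibitem{HL} G. Handy and S. D. Lawley, ``Revising Berg--Purcell for finite
receptor kinetics,'' Biophys. J. \textbf{120}, 2237 (2021).
\bibitem{CL} A. Cengiz and S. D. Lawley, ``Reaction kinetics of membrane
receptors: a spatial modeling approach,'' arXiv:2501.13837 (2025).
\bibitem{Zhou} H.-X. Zhou, J. Phys. Chem. B \textbf{101}, 6642 (1997).
\bibitem{Kim} H. Kim, M. Yang, M.-U. Choi, and K. J. Shin, J. Chem. Phys.
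\textbf{115}, 1455 (2001).
\bibitem{PA} S. Park and N. Agmon, J. Phys. Chem. B \textbf{112}, 5977 (2008).
\bibitem{SZ} A. Szabo and H.-X. Zhou, Bull. Korean Chem. Soc. \textbf{33}, 925
(2012).
\bibitem{BS} A. M. Berezhkovskii and A. Szabo, J. Chem. Phys. \textbf{139},
121910 (2013).
\bibitem{GS} I. V. Gopich and A. Szabo, Proc. Natl. Acad. Sci. USA \textbf{110},
19784 (2013).
\bibitem{IMS} S. A. Isaacson, J. Ma, and K. Spiliopoulos, ``Mean field limits of
particle-based stochastic reaction-diffusion models,'' arXiv:2003.11868 (2020).
\bibitem{Greb} D. S. Grebenkov, ``Coupling diffusing particles through surface
encounters,'' arXiv:2612.22429 (2026).
\bibitem{Kelly} F. P. Kelly, Ann. Appl. Probab. \textbf{1}, 319 (1991).
\bibitem{DV} M. D. Donsker and S. R. S. Varadhan, Commun. Pure Appl. Math.
\textbf{28}, 1 (1975).
\bibitem{Lindsay} A. E. Lindsay, A. J. Bernoff, D. S. Grebenkov, J. G. Hoskins,
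and M. J. Ward, arXiv:2608.08626 (2026).
\bibitem{Barbour} A. D. Barbour, J. Appl. Probab. \textbf{25A}, 175 (1988).
\bibitem{Ying} L. Ying, ``On the rate of convergence of mean-field models:
Stein's method meets the perturbation theory,'' arXiv:1510.00761 (2015).
\bibitem{Liggett} T. M. Liggett, \emph{Stochastic Interacting Systems: Contact,
Voter and Exclusion Processes} (Springer, Berlin, 1999).
\bibitem{GC} C. W. Gardiner and S. Chaturvedi, J. Stat. Phys. \textbf{17}, 429
(1977).
\bibitem{Cohen} J. W. Cohen, Philips Telecommun. Rev. \textbf{18}, 49 (1957).
\end{thebibliography}

\end{document}
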